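# The Kepler Problem with Spin in Deformed Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leznov and Mostovoy solved the Kepler problem for a three-parameter deformation of the Poisson brackets, for a particle without spin in three dimensions. We solve it for particles with spin, in any dimension and for all values of the parameters. We find the potential that admits a Runge–Lenz vector, show that it is the only one of its form, and reduce the motion to a matrix exponential and one scalar equation of Kepler type. For positive curvature we also obtain the hidden symmetry algebra and the energy in terms of action variables.

## 1. Introduction

In a deformed space the coordinates $x_i$, the momenta $p_i$, the angular momenta $l_{ij}=-l_{ji}$ and an observable $I$, which replaces the unity, span a Lie algebra. In dimension $n\ge2$ its brackets are

$$
\begin{aligned}
&\{p_i,x_j\}=\delta_{ij}I-\sigma l_{ij},&&\{x_i,x_j\}=-\kappa l_{ij},&&\{p_i,p_j\}=-\lambda l_{ij},\\
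&\{I,x_i\}=\sigma x_i-\kappa p_i,&&\{I,p_i\}=\lambda x_i-\sigma p_i,&&\{I,l_{ij}\}=0 .
\end{aligned}\tag{1}
$$

The $l_{ij}$ generate rotations: $\{l_{ij},v_k\}=\delta_{jk}v_i-\delta_{ik}v_j$ for every vector observable $v$. In the notation of [1], $\kappa=1/M^2$, $\sigma=1/S$ and $\lambda=1/L^2$. These constants may be any real numbers, including zero.

The case $\sigma=0$ goes back to Yang [2], and the general case to Leznov and Khruschev [3]. Leznov [4] found a Runge–Lenz vector and the quantum Coulomb levels for these relations. Leznov and Mostovoy [1] showed that the classical orbits are quartics and, for $\lambda>0$, found their dependence on time. The case of constant curvature, $\kappa=\sigma=0$, had been studied by Higgs [5]. Later work treats a Galilei-invariant variant [6] and central forces in the related Snyder–de Sitter space [7].

All these treatments of the Kepler problem concern a particle without spin. For $n=3$ this means $Il=x\times p$, so that the Casimir function of fourth order vanishes. The generic phase spaces of (1), which have dimension eight, are thereby excluded. A Runge–Lenz vector for arbitrary spin is known in the undeformed quantum theory: Nikitin [8] showed that for half-integer spin $\mathbf s$ it exists for the potential $\alpha/(x\cdot\mathbf s)$. Higher dimensions are considered in [9].

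We show that the problem of [1] and the classical form of Nikitin's problem are special cases of one system, and we integrate that system. The form of the Runge–Lenz vector and of the Hamiltonian is taken from [1, 4]. As far as we know, their extension to spin and the solution of the resulting equations are new.

*Notation.* We regard $l$ as a skew matrix and put $|l|^2=\sum_{i<j}l_{ij}^2$. For $n=3$ we also read $l$ as a vector, so that $lv=v\times l$. The mass is $1$, and $\dot f=\{H,f\}$.

## 2. The phase spaces

### 2.1. The Casimir functions

Let $V=\mathbb R^n\oplus\mathbb Ra\oplus\mathbb Rb$. Extend the Euclidean product of $\mathbb R^n$ to a symmetric form $g$, with $a$ and $b$ orthogonal to $\mathbb R^n$ and

$$g(a,a)=\kappa,\qquad g(a,b)=\sigma,\qquad g(b,b)=\lambda .$$

Collect the observables into a skew form $J$ on $V$:

$$J(e_i,e_j)=l_{ij},\qquad J(e_i,a)=x_i,\qquad J(e_i,b)=p_i,\qquad J(a,b)=I .$$

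The relations (1) then read

$$\{J(w,z),J(v,v')\}=J(\Omega v,v')+J(v,\Omega v'),\qquad \Omega v=g(z,v)w-g(w,v)z. \tag{2}$$

The operator $\Omega$ preserves $g$ and has zero trace. Hence the rank $2m$ of $J$ and the polynomial $\chi(u)=\det(ug-J)$ are constant on each phase space, that is, on each symplectic leaf. A particle without spin has $m=1$.

For $n=3$ the other possibility with $J\ne0$ is $m=2$. It occurs whenever the Casimir function

$$K_4=|Il-x\times p|^2+\kappa(p\cdot l)^2-2\sigma(x\cdot l)(p\cdot l)+\lambda(x\cdot l)^2$$

is non-zero. This function is the $g$-square of the vector of $4\times4$ Pfaffians of $J$. (Its last three terms are printed with the opposite signs in [1].)

### 2.2. The radial variable

Assume that $\det J=0$, which is automatic for odd $n$, and that $m\geq1$. Let $X$ be the restriction of $J$ to $U=\mathbb R^n\oplus\mathbb Ra$; it is built from $x$ and $l$. Since $X$ has rank at most $2m$, we can define $R^2$ by

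$$\det(ug|_U-X)=R^2u^{\,n+1-2m}+\text{higher powers of }u. \tag{3}$$

We work where $R^2>0$ and fix a smooth branch of $R$. For $m=1$ we have $R^2=x^2+\kappa|l|^2$, so $R$ is the radius $r$ of [1]. For $n=3$, $m=2$ we have $R=x\cdot l$.

In the latter case $\{R,p\}=x\times p-Il$ and $\{R,I\}=\kappa\,p\cdot l-\sigma R$. If $R$ vanished on an open part of a leaf, these formulas would give $K_4=0$. Our assumption therefore holds on a dense open part of every leaf with $K_4\neq0$.

The following property of $R$ is proved in the Appendix. *At each point there are a vector $\eta$ and a number $\zeta$ such that*

$$p=l\eta+\zeta x,\qquad x\cdot\eta=-I,\qquad p\cdot\eta=-\zeta I, \tag{4}$$

$$\{R,x\}=\{R,l\}=0,\qquad\{\log|R|,p\}=\eta,\qquad\{\log|R|,I\}=\kappa\zeta-\sigma. \tag{5}$$

The equalities (4) say that $b-\eta-\zeta a$ lies in the kernel of $J$.

## 3. Free motion

Let $F$ be a function of $l$ with $dF=\frac12\sum F_{ij}\,dl_{ij}$, where $F_{ij}=-F_{ji}$. For every vector observable $v$,

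$$\{F,v_i\}=-\sum_jF_{ij}v_j. \tag{6}$$

It follows that the free Hamiltonian $H_0=\frac12(p^2+\lambda|l|^2)$ commutes with $p$ and $l$, and that

$$\{H_0,x\}=Ip+\sigma lp-\lambda lx,\qquad\{H_0,I\}=\sigma p^2-\lambda\,x\cdot p. \tag{7}$$

By (4) and (5), $\{H_0,\log|R|\}=\zeta I$. None of these formulas requires the spin to vanish.

## 4. The Kepler problem

### 4.1. The Runge–Lenz vector

Fix $\alpha\ne0$, put $\nu=\alpha/R$, and define

$$A=lp+\nu x,\qquad H=H_0+\nu I-\tfrac12\kappa\nu^2. \tag{8}$$

For $n=3$, $m=1$ this is the system of [1]. For $n=3$, $m=2$, $\kappa=\sigma=\lambda=0$ and $I=1$, it is $H=\frac12p^2+\alpha/(x\cdot\mathbf s)$ with $\mathbf s=l-x\times p$.

We abbreviate

$$K=I-\kappa\nu,\qquad D=x\cdot p,\qquad h=2H-\lambda|l|^2=p^2+\nu I+\nu K .$$

Clearly $l$ is conserved. From (1), (5) and (7),

$$\dot x=Kp+\sigma A-\lambda lx,\qquad \dot p=\nu(\lambda x-\sigma p)-\nu K\eta,\qquad\dot\nu=-\nu\zeta K-\sigma\nu^2. \tag{9}$$

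The first two equations give

$$\dot A=\nu K(p-l\eta)+(\dot\nu+\sigma\nu^2)x. \tag{10}$$

By (4) the first term is $\nu K\zeta x$, and by (9) the second is $-\nu K\zeta x$. Thus *the vector $A$ is conserved.*

We shall need two more equations. Using (4), (9) and $\dot I=\sigma p^2-\lambda D-\nu K(\kappa\zeta-\sigma)$, we find

$$\dot D=\lambda A\cdot x+K(h-\nu K),\qquad\dot K=\sigma(h-\nu K)-\lambda D. \tag{11}$$

### 4.2. Uniqueness of the potential

Take an arbitrary leaf, and a connected open part of it on which $l\neq0$. Let $\nu$ be any smooth non-vanishing function there that commutes with $x$ and $l$. Define $A$ and $H$ by (8), and suppose that $K\ne0$ and $\dot A=0$.

Put $\beta=-\log|\nu|$, $\eta=\{\beta,p\}$ and $\iota=\{\beta,I\}$. The first two equations of (9) remain valid, and so does (10). Hence $p-l\eta=\zeta x$ for a smooth function $\zeta$.

The Jacobi identity gives $\{\eta_k,x_j\}=\{\beta,\{p_k,x_j\}\}=\iota\delta_{kj}$. Taking the bracket of $p_i-(l\eta)_i-\zeta x_i=0$ with $x_j$, we obtain

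$$(I+x\cdot\eta)\delta_{ij}+(\kappa\zeta-\sigma-\iota)l_{ij}=x_i\bigl(\eta_j+\{\zeta,x_j\}\bigr).$$

Evaluate both sides, as quadratic forms, on a non-zero vector orthogonal to $x$. This gives $x\cdot\eta=-I$. What remains is a skew matrix of rank at most one, so $\iota=\kappa\zeta-\sigma$.

Consequently $k=b-\eta-\zeta a$ lies in $\ker J$, and $\det J=0$. Moreover, $\{\beta,J(w,b)\}=-g(k,w)$ for $w\in U$.

Now let $R^2>0$. By the Appendix, $\ker X\subset\ker J$. The flow of $\beta$ fixes $X$ and stays in the leaf, so for $w\in\ker X$ the quantity $J(w,b)$ remains zero along it. Thus $k$ is orthogonal to $\ker X$. The Appendix shows that this determines $k$ uniquely. Hence $\beta$ and $\log|R|$ have the same brackets with all generators.

We have proved that *the system (8) can conserve $A$ only on leaves with $\det J=0$, and where $R^2>0$ it does so only for $\nu=\mathrm{const}/R$.*

### 4.3. The equation of the orbit

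From (1), (4) and (5),

$$
\begin{aligned}
\{(lp)_i,(lp)_j\}&=p^2l_{ij}+\lambda(l^3)_{ij},\qquad\qquad\{\nu x_i,\nu x_j\}=-\kappa\nu^2l_{ij},\\
\{(lp)_i,\nu x_j\}&=\nu\bigl(Il_{ij}+x_ip_j+p_ix_j-D\delta_{ij}-\zeta x_ix_j-\sigma(l^2)_{ij}\bigr).
\end{aligned}
$$

The symmetric terms cancel in $\{A_i,A_j\}$, leaving

$$\{A_i,A_j\}=hl_{ij}+\lambda(l^3)_{ij}. \tag{12}$$

Introduce the conserved functions

$$\Phi(u)=A\cdot(u-l)^{-1}A-hu-\lambda u^3,\qquad P(u)=-\det(u-l)\,\Phi(u). \tag{13}$$

Here $\Phi$ is odd in $u$, and $P$ is a polynomial. Write $c=(u-l)^{-1}A$ and $c'=(u+l)^{-1}A$. Then

$$l(c+c')=u(c-c'),\qquad l^3(c+c')=u^3(c-c')-2u\,lA .$$

By (6) and (12),

$$\{A\cdot c,A\}=(A\cdot c)(c-c')-(hl+\lambda l^3)(c+c')=\Phi\,(c-c')+2\lambda u\,lA .$$

Also $\{h,A\}=2\lambda\,lA$ and $\{\log\det(u-l),A\}=c'-c$. Therefore $\{P(u),A\}=0$. Thus *the coefficients of $P$ commute with $l$, $A$ and $H$, and hence with each other.*

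To find the form of $P$, take the Schur complement of the block $u-l$ in $ug-J$. This is the classical counterpart of the matrix used in Olshanski's centralizer construction [10]. It is the bilinear form

$$\mathcal M(w,z)=ug(w,z)-J(w,z)+J_w\cdot(u-l)^{-1}J_z$$

on the span of $a$ and $b$, where $J_a=x$ and $J_b=p$. Since $\nu x\pm up=A\pm(u\mp l)p$, substitution gives

$$\mathcal M(\nu a-ub,\nu a+ub)=\Phi(u),\qquad\mathcal M(a,\nu a+ub)=G(u),\qquad\mathcal M(\nu a-ub,a)=-G(-u),$$

where

$$G(u)=x\cdot(u-l)^{-1}A+D-uK+\sigma u^2 .$$

The entries of $\det(u-l)\mathcal M$ are minors of order $n+1$ of $ug-J$, so they are divisible by $u^{n+1-2m}$. The $(a,a)$ entry is (3). The lowest coefficient of $P$ is therefore $-\nu^2R^2=-\alpha^2$. Together with (13), this gives

$$P(u)=u^{n+1-2m}Q(u^2),\qquad Q(z)=\lambda z^{m+1}+2Hz^m+\dots-\alpha^2. \tag{14}$$

For example, if $n=3$ and $m=2$, then $Q(z)=\lambda z^3+2Hz^2+(h|l|^2-A^2)z-\alpha^2$.

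Since $\det\mathcal M=\chi(u)/\det(u-l)$, we also have

$$\mathcal M(a,a)\Phi(u)+G(u)G(-u)=-\frac{u^2\chi(u)}{\det(u-l)}. \tag{15}$$

At a zero of $\Phi$ this is a quadratic equation in $(x,D,K)$ with constant coefficients. These quadrics are the equations of the orbit, and they take the place of the quartic of [1].

### 4.4. The parametric form for the orbit

The vectors $x$, $p$ and the columns of $l$ span a subspace $W\subset\mathbb R^n$ of dimension at most $2m$. By (4) and (8),

$$W=\operatorname{Im}l+\mathbb Rx=\operatorname{Im}l+\mathbb RA ,$$

so $W$ is constant along the motion. As $X$ has rank $2m$, there are two cases. Either $l$ has rank $2m-2$ and $\dim W=2m-1$, or $l$ is invertible on $W$ and $\dim W=2m$.

We replace $\mathbb R^n$ by $W$, which does not change $R$, $H$ or $Q$, and speak of the *odd* and the *even* case. In the even case put $f=l^{-1}A=p+\nu l^{-1}x$. Then (4) gives

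$$f\cdot x=D,\qquad f\cdot p=p^2+\nu I=h-\nu K. \tag{16}$$

Fix the values of $l$, $A$ and $h$. Let $\mathcal E$ be the space of vectors $Z=(x,D,K,s)\in W\oplus\mathbb R^3$, subject in the even case to $D=f\cdot x$. In both cases $\dim\mathcal E=2m+2$. A point of the trajectory defines a vector of $\mathcal E$ with $s=\sigma$.

Define linear functions $y\in W$ and $\rho\in\mathbb R$ of $Z$ by

$$\rho A-ly=x,\qquad\begin{cases}A\cdot y=D&\text{in the odd case},\\ f\cdot y=h\rho-K&\text{in the even case}.\end{cases} \tag{17}$$

This system has a unique solution:

- In the odd case its determinant is $P(0)=-\alpha^2$.
- In the even case it reduces to $(f^2-h)\rho=f\cdot l^{-1}x-K$, and $(f^2-h)\det l=-P'(0)=\alpha^2$.

In the even case we still have $A\cdot y=-f\cdot ly=f\cdot x=D$. On the trajectory, (8) and (16) show that

$$y=p/\nu,\qquad\rho=1/\nu .$$

Now define two linear operators with constant coefficients:

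$$
\begin{aligned}
BZ&=(sA-\lambda lx,\ \ \lambda A\cdot x,\ \ sh-\lambda D,\ \ -\lambda K),\\
CZ&=(y,\ \ h\rho-K,\ \ -s,\ \ \lambda\rho).
\end{aligned}\tag{18}
$$

Both preserve $\mathcal E$. In the even case this follows from $f\cdot(sA-\lambda lx)=\lambda A\cdot x$ and from (17).

Substitution of (17) gives $BCZ=\lambda Z$. The solution of (17) for the vector $BZ$ is $(\lambda x,s)$, which gives $CBZ=\lambda Z$. Thus *$B$ and $C$ commute.*

The equation for $\dot x$ in (9), the equations (11) and $\dot s=0$ combine into

$$\dot Z=(B+\nu K\,C)Z .$$

All the non-linearity is in the scalar factor $\nu K$. Put

$$Z(t,\tau)=e^{tB+\tau C}Z_0, \tag{19}$$

where $Z_0$ is the initial vector. Then the trajectory is $Z(t,\tau(t))$, with $\tau(t)=\int_0^t\nu K\,dt$.

### 4.5. Dependence on time

Regard $\rho$ and $K$ as functions of two independent variables $t,\tau$ by means of (19). From (17) and (18), $\partial_t\rho=s=-\partial_\tau K$. Hence

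$$\Psi(t,\tau)=\int_{(0,0)}^{(t,\tau)}(\rho\,d\tau-K\,dt)$$

does not depend on the path. It is an elementary function, being a primitive of entries of (19).

Along the trajectory, $d\Psi/dt=\rho\nu K-K=0$ and $\partial_\tau\Psi=R/\alpha\ne0$. The implicit function theorem now gives our main result.

**For all $n$, $\kappa$, $\sigma$, $\lambda$ and all initial data with $R^2>0$, the motion is given on its whole interval of existence by (19) and**

$$p=y/\rho,\qquad I=K+\kappa/\rho ,$$

**where $\tau(t)$ is the unique continuous solution, with $\tau(0)=0$, of the equation**

$$\Psi(t,\tau)=0. \tag{20}$$

For the undeformed elliptic motion without spin, $\tau$ is proportional to the increment of the eccentric anomaly, and (20) is Kepler's equation. If $\lambda\ne0$, then (18) gives $\lambda\Psi=s(t,\tau)-\sigma$.

The solution can be written as a finite sum. Let $\lambda\neq0$. Call a point *regular* if the $2m+2$ roots $u$ of $Q(u^2)$ are distinct, are not eigenvalues of $l$, and are not zeros of $\chi$. For each root put

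$$Z_u=\bigl((u+l)^{-1}A,\ h+\lambda u^2,\ -\lambda u,\ \lambda\bigr).$$

The equality $\Phi(u)=0$ gives $BZ_u=\lambda uZ_u$. Hence $Z_u$ lies in the complexification of $\mathcal E$, and $CZ_u=Z_u/u$.

Let $G_u$ be the linear function of $Z$ obtained from $G(u)$ by writing $s$ for $\sigma$. Direct substitution gives

$$G_u(BZ)=\lambda uG_u(Z)+s\Phi(u),\qquad G_u(Z_u)=-\Phi'(u).$$

It follows that $Z=\sum\gamma_uZ_u$ with $\gamma_u=-G(u)/\Phi'(u)$. Therefore

$$
\begin{gathered}
\gamma_u=\gamma_u(0)\,e^{\lambda ut+\tau/u},\qquad x=\sum_u\gamma_u(u+l)^{-1}A,\qquad R=\alpha\sum_u\frac{\gamma_u}{u},\\
p=\frac\alpha R\sum_u\frac{\gamma_u}{u}(u+l)^{-1}A,\qquad I=\frac{\kappa\alpha}R-\lambda\sum_uu\gamma_u ,
\end{gathered}\tag{21}
$$

and the equation (20) becomes

$$\sum_u\gamma_u(0)\,e^{\lambda ut+\tau/u}=\frac\sigma\lambda. \tag{22}$$

By (15), the $m+1$ products $\gamma_u\gamma_{-u}$ are non-zero and are determined by $l$, $A$, $H$ and the leaf. They define a submanifold of $\mathcal E$ of dimension $m+1$. The hyperplane $s=\sigma$ cuts it transversally, because $CZ$ is tangent to it and has last component $\lambda\rho\neq0$.

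Thus, *near regular points, the common level sets of $l$, $A$ and $H$ in a leaf have dimension at most $m$.* On the eight-dimensional leaves of the three-dimensional problem this gives six independent integrals, so the system is superintegrable.

## 5. The action variables

Let $\lambda>0$. By (14), $Q$ has a positive root $u_0^2$, with $u_0>0$. This root is unique and simple, since

$$\Phi(u)/u=A\cdot(u^2-l^2)^{-1}A-h-\lambda u^2$$

has negative derivative for $u>0$. So $u_0$ is a smooth function, and it commutes with $l$ and $A$. Define

$$\tilde p=(u_0+l)^{-1}A .$$

The equality $\Phi(u_0)=0$ becomes $h=\tilde p^2-\lambda u_0^2$.

Put $T_{ij}=\{\tilde p_i,\tilde p_j\}$. Expanding the brackets of $A=(u_0+l)\tilde p$ gives

$$\bigl(\{A_i,A_j\}\bigr)=\tilde p^2\,l+(u_0+l)\,T\,(u_0-l).$$

Comparison with (12) yields $T=-\lambda l$. Thus *the entries of the conserved matrix*

$$Y=\begin{pmatrix}l&\tilde p/\sqrt\lambda\\-\tilde p^{\,\top}/\sqrt\lambda&0\end{pmatrix}$$

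*generate the Lie algebra $o(n+1)$ on the whole region $R^2>0$.* For a particle without spin on a sphere, a linear symmetry algebra was obtained in [5].

Substituting $A=(u_0+l)\tilde p$ into (13), we get

$$\Phi(u)=(u_0^2-u^2)\bigl(\lambda u+\tilde p\cdot(u-l)^{-1}\tilde p\bigr),\qquad P(u)=\lambda(u^2-u_0^2)\det(u-Y).$$

By (14), $Y$ has exactly $2m$ non-zero eigenvalues $\pm iN_1,\dots,\pm iN_m$, with $N_j>0$. Comparing coefficients gives $\lambda u_0^2\prod N_j^2=\alpha^2$ and

$$2H=\lambda\sum_{j=1}^mN_j^2-\frac{\alpha^2}{N_1^2\cdots N_m^2},\qquad\omega_j:=\frac{\partial H}{\partial N_j}=\lambda\,\frac{N_j^2+u_0^2}{N_j}. \tag{23}$$

The parameters $\kappa$ and $\sigma$ do not appear.

At regular points define the angles

$$\vartheta_j=\arg\gamma_{iN_j}+\frac{u_0}{2N_j}\log\left|\frac{\gamma_{u_0}}{\gamma_{-u_0}}\right| .$$

When (21) is substituted here, $\tau$ cancels, and we obtain $\dot\vartheta_j=\omega_j$. For $m=1$ the explicit function $\vartheta_1/\omega_1$ gives the time along the orbit, which is the quantity sought in [1] from the Hamilton–Jacobi equation.

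Suppose now that $g$ is positive definite, that is, $\kappa>0$ and $\kappa\lambda>\sigma^2$. The leaves are then compact. By (8), $\nu$ is bounded on each level set of $H$ in a leaf, so these level sets are compact and $R$ never reaches zero.

The flows of $l$ and $\tilde p$ preserve $H$ and are therefore complete. They integrate to an action of $\mathrm{Spin}(n+1)$ with moment map $Y$. An invariant function of a moment map moves each point along the one-parameter subgroup generated by its gradient [11]. Applied to the $N_j$, where they are distinct, this shows that they generate commuting periodic flows, so they are action variables. Applied to $H$, it shows that every motion is quasi-periodic with frequencies $\omega_j$, and is periodic if these are commensurable.

The converse follows at regular points from $\dot\vartheta_j=\omega_j$. So, for positive definite $g$, *the orbit through a regular point is closed if and only if $\omega_1,\dots,\omega_m$ are commensurable.*

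For $m=1$ there is a single frequency, and

$$\frac{2\pi}{\omega_1}=\frac{2\pi N_1^3}{\lambda N_1^4+\alpha^2}.$$

This is the period found in [1], written as a function of the energy alone.

For $n=3$ and $m=2$, take a generic point of a generic leaf of $o(5)$ and let $\alpha\to0$. The numbers $\pm iN_j$ tend to the eigenvalues of the matrix $Y$ formed with $p$ in place of $\tilde p$. These differ from each other and from the eigenvalues of $l$ and $J$, so the point is regular for small $\alpha$. The ratio $\omega_1/\omega_2$ tends to the ratio of those eigenvalues, which varies over the leaf. Hence, in contrast with [1], non-closed orbits do occur.

## 6. Conclusion

The Kepler problem of [1] extends to particles with spin in every dimension, with $\alpha/r$ replaced by $\alpha/R$. Its complete solution is given by (19) and (20), for all values of the three parameters. In three dimensions this covers every phase space with $K_4\ne0$.

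On those phase spaces $R=x\cdot l$, so the interaction is of dipole type rather than Coulomb type. Section 4.2 shows that this is forced by the form (8) of the Runge–Lenz vector and the Hamiltonian. It does not exclude integrals of a different form.

We have not treated the regions where $R^2\le0$, nor the quantum problem. Formula (23) suggests what the quantum spectrum should be.

## Appendix: Proof of (4) and (5)

Let $\mathcal N=\ker X\subset U$. Since $R\ne0$, the rank of $X$ is exactly $2m$.

In a basis of $U$ adapted to $\mathcal N$, the coefficient $R^2$ in (3) is a non-zero multiple of $\det(g|_{\mathcal N})$. So $g$ is non-degenerate on $\mathcal N$, and there is a $g$-orthogonal decomposition $U=U'\oplus\mathcal N$. The restriction $X'$ of $X$ to $U'$ is invertible.

The matrix $(ug|_U-X)^{-1}$ is block diagonal for this decomposition. Its block on $\mathcal N$ is symmetric, so it does not contribute to the trace against a skew variation $\delta X$. Varying (3) therefore gives

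$$\delta\log R^2=\operatorname{tr}(X'^{-1}\delta X'). \tag{24}$$

The forms $J$ and $X$ have the same rank. Hence $\mathcal N=U\cap\ker J$, and $\ker J$ has dimension $\dim\mathcal N+1$. It follows that $\ker J$ contains exactly one vector of the form

$$k=b-\eta-\zeta a,\qquad\eta\in\mathbb R^n,$$

that is orthogonal to $\mathcal N$. The equations $J(e_i,k)=J(a,k)=J(b,k)=0$ are (4).

We have $V=U'\oplus\ker J$. Let $\pi$ be the projection onto $U'$. By (2), the flow of $J(w,z)$ changes $X'$ by

$$\delta X'(v,v')=X'(\pi\Omega v,v')+X'(v,\pi\Omega v').$$

Then (24) gives

$$\{J(w,z),\log|R|\}=\operatorname{tr}(\pi\Omega|_{U'})=g(z,\pi w)-g(w,\pi z).$$

For $w,z\in U$ both terms on the right equal $g(\pi w,\pi z)$, so $R$ commutes with $x$ and $l$.

For $w\in U$ and $z=b$ the right-hand side is $g(b-\pi b,\pi w)$. Since $b-\pi b-k\in\mathcal N$, this equals $g(k,w)$. Taking $w=e_i$ and $w=a$ gives the remaining formulas of (5).
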